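\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Morse}{\mathrm{Morse}(M)}
\newcommand{\MorseE}{\mathrm{Morse}_E(M)}
\newcommand{\Diff}{\mathcal{D}_{\mathrm{Id}}(M)}
\newcommand{\Orb}{\mathcal{O}_{\mathrm{Id}}}
\newcommand{\Stab}{\mathcal{S}_{\mathrm{Id}}(f)}
\newcommand{\Comp}{\mathrm{PH}^{-1}_f(D)}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}

\title[Fiber components of Persistent Homology are orbits]{Fiber components of Persistent Homology are orbits:\\ an elementary proof}
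\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let~$M$ be a compact smooth manifold, possibly with boundary. Leygonie and Beers proved that two Morse functions on~$M$ are joined by a path of Morse functions with constant barcode exactly when they differ by a diffeomorphism isotopic to the identity. We give a short proof of this theorem in its full generality. The diffeomorphism between two nearby functions is constructed explicitly, from a cut-off translation and the flow of one vector field, so that Cerf's cross-section theorems are no longer needed. The construction also shows that the orbit map is a principal bundle.
\end{abstract}

\maketitle

\section{Introduction}

Persistent Homology summarises a real-valued function by a barcode, which records how the homology of its sub level-sets evolves. Many functions share the same barcode~$D$, and the fiber~$\PH^{-1}(D)$ of the persistence map measures what the summary forgets. Which deformations of a function leave its barcode unchanged?

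\citet[Theorem~3.1]{LB} answered this question for Morse functions on a compact manifold~$M$ with prescribed constant values on the boundary components. They showed that the path component~$\Comp$ of a function~$f$ in its fiber is its orbit under the diffeomorphisms isotopic to the identity:
\[\Comp=\Orb(f).\]
Their proof, the only one we know of, has three inputs. The first is a cross-section theorem of~\citet{Cerf70}, in the spirit of~\citet{Mather}, for Morse functions with fixed critical points, critical values and boundary jets. The second is a cross-section theorem for spaces of embeddings~\citep{Cerf61,HKMR}, applied once to the critical points and once to collars of the boundary. The third is the correspondence, with multiplicities, between critical values and endpoints of bars~\citep{Barannikov}, which has to be adjusted when~$M$ has a boundary.

We prove the same equality (Theorem~\ref{thm:main}) without these inputs. We use the contraction principle, the flow of a vector field, and the textbook fact that crossing a critical point attaches a cell. Two observations make this possible.
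\begin{itemize}
\item The barcode only has to confine the critical values to a \emph{finite set}, since close elements of a finite set are equal. We put the boundary values in that set from the start. Then there are no multiplicities to count, and the effect of the boundary on the barcode is irrelevant.
\item It is enough to show that orbits are \emph{open} in the fiber. For this we align the critical points of two nearby functions and join the functions by a straight segment. An explicit vector field trivialises the segment. It vanishes on the boundary automatically, so collars and boundary jets play no role.
\end{itemize}
Since the diffeomorphism is explicit, it depends continuously on the function. In Section~\ref{sec:bundle} this gives the principal bundle that Leygonie and Beers use to study the topology of the fiber. They take it from~\citet[Theorem~2.1]{Maksymenko}, whose proof goes through tame Fr\'echet manifolds.

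The analytic technique is classical. It is the path method of~\citet{Moser}, which~\citet{Palais} used to prove the Morse lemma; see~\citet{Laudenbach} for its use at regular points. The closest argument we know is that of~\citet[Lemma~4.3]{Duistermaat}, who trivialises a smooth family of Morse--Bott functions by making the critical sets and values constant and then applying Moser's method. Section~\ref{sec:nearby} follows the same plan, but starts from two nearby functions, because a path in the fiber is only continuous in its parameter. Aligning the critical points is also a step in~\citet{LB}, and Hadamard's lemma is used for the linearised problem in~\citet{Maksymenko}. On surfaces, an isotopy criterion for Morse functions is due to~\citet{Kudryavtseva}. Our contribution is to reduce the whole theorem, boundary included, to one computation of Moser's type.

The fiber of~$\PH$ has also been studied for functions on the interval~\citep{Curry}, on the $2$-sphere~\citep{Catanzaro} and on trees~\citep{BL}, and for filtrations of simplicial complexes with one parameter~\citep{LT} or several~\citep{HTT}.

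\section{Conjugating nearby Morse functions}
\label{sec:nearby}

Throughout,~$M$ is a compact smooth manifold of dimension~$d$, and a real number~$a_j$ is given for each component~$\partial M_j$ of its (possibly empty) boundary. Spaces of smooth maps carry the~$C^\infty$ topology. The space~$\Morse$ consists of the smooth functions~$f:M\to\R$ such that:
\begin{itemize}
\item every critical point of~$f$ is non-degenerate and lies in~$M\setminus\partial M$; and
\item $f=a_j$ on~$\partial M_j$ for every~$j$.
\end{itemize}
Critical values may coincide with each other and with the~$a_j$. We write~$\Diff$ for the path component of the identity in the diffeomorphism group of~$M$. Its elements preserve each~$\partial M_j$, so it acts on~$\Morse$, with orbits~$\Orb(f):=\{f\circ\phi \mid \phi\in\Diff\}$.

The goal of this section is the following local statement.

\begin{proposition}
\label{prop:open}
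Let~$E\subseteq\R$ be finite, and let~$\MorseE$ be the subspace of Morse functions whose critical values all lie in~$E$. Then every~$f\in\MorseE$ has a neighborhood in~$\MorseE$ that is contained in~$\Orb(f)$.
\end{proposition}

Fix~$f\in\MorseE$, with critical points~$p_1,\dots,p_n$. Choose disjoint closed coordinate balls~$B_i\subseteq M\setminus\partial M$, each identified with a Euclidean ball centered at~$p_i=0$. On~$B_i$ we write~$\nabla$ and~$\nabla^2$ for the Euclidean gradient and Hessian, and we set~$H_i:=\nabla^2f(0)$. We take~$B_i$ so small that~$\|I-H_i^{-1}\nabla^2f\|<\frac12$ on~$B_i$, in operator norm.

Let~$\rho_i$ be a smooth function supported in the interior of~$B_i$ and equal to~$1$ near~$p_i$, and let~$\rho_0:=1-\sum_{i=1}^n\rho_i$. Let~$Z$ be the gradient of~$f$ for some Riemannian metric on~$M$. Denote by~$\V$ the set of smooth functions~$h:M\to\R$ such that
\begin{equation}
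\label{eq:V}
\|I-H_i^{-1}\nabla^2h\|<\tfrac12 \ \text{ on each } B_i,
\qquad\text{and}\qquad
\dd h(Z)>0 \ \text{ on } \supp\rho_0 .
\end{equation}
This set is open and convex. It contains~$f$, because~$f$ has no critical point in~$\supp\rho_0$.

We first treat functions that already agree with~$f$ to first order at the~$p_i$.

\begin{proposition}
\label{prop:moser}
Let~$h\in\V$ be equal to~$f$ on~$\partial M$, and suppose that~$h(p_i)=f(p_i)$ and~$\dd h(p_i)=0$ for every~$i$. Then~$h\circ\phi=f$ for some~$\phi\in\Diff$.
\end{proposition}

\begin{proof}
Let~$u:=h-f$ and~$f_t:=f+tu\in\V$ for~$t\in[0,1]$. On~$B_i$ both~$u$ and~$\nabla f_t$ vanish at~$0$, so
\[
u(x)=\langle b_i(x),x\rangle
\quad\text{and}\quad
\nabla f_t(x)=A_{i,t}(x)\,x,
\]
where
\[
b_i(x):=\int_0^1\nabla u(sx)\,\dd s
\quad\text{and}\quad
A_{i,t}(x):=\int_0^1\nabla^2f_t(sx)\,\dd s.
\]
Averaging~\eqref{eq:V} gives~$\|I-H_i^{-1}A_{i,t}\|<\frac12$, so~$A_{i,t}$ is invertible. It is also symmetric, hence on~$B_i$
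\[\dd f_t(A_{i,t}^{-1}b_i)=\langle A_{i,t}\,x,\,A_{i,t}^{-1}b_i\rangle=\langle x,b_i\rangle=u.\]
Define a vector field on~$M$ by
\begin{equation}
\label{eq:X}
X_t:=-\rho_0\,\frac{u}{\dd f_t(Z)}\,Z-\sum_{i=1}^n\rho_i\,A_{i,t}^{-1}b_i,
\end{equation}
each term being zero outside the support of its cut-off function. By~\eqref{eq:V} it is smooth in~$(t,x)\in[0,1]\times M$, and
\[\dd f_t(X_t)=-(\rho_0+\dots+\rho_n)\,u=-u.\]
On~$\partial M$ we have~$X_t=0$, because~$u$ and~$\rho_1,\dots,\rho_n$ vanish there. As~$M$ is compact,~$X_t$ therefore generates an isotopy~$(\phi_t)_{t\in[0,1]}$ of~$M$ with~$\phi_0=\Id$. Then
\[\frac{\partial}{\partial t}(f_t\circ\phi_t)=\big(u+\dd f_t(X_t)\big)\circ\phi_t=0,\]
and so~$h\circ\phi_1=f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Let~$g\in\MorseE\cap\V$. By~\eqref{eq:V} the map~$T_i(x):=x-H_i^{-1}\nabla g(x)$ is~$\frac12$-Lipschitz on~$B_i$, and~$T_i(0)\to0$ as~$g\to f$. So for~$g$ close to~$f$ it sends~$B_i$ into itself and has a unique fixed point~$q_i$, with~$|q_i|\leq2|T_i(0)|$. Thus~$q_i$ is a critical point of~$g$ that tends to~$p_i=0$ as~$g\to f$. In particular~$g(q_i)\to f(p_i)$. Both numbers lie in the finite set~$E$, so
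\[g(q_i)=f(p_i)\qquad\text{for $g$ close enough to $f$.}\]

Next we move~$p_i$ to~$q_i$. For~$s\in[0,1]$ let
\begin{equation}
\label{eq:tau}
\tau_s(x):=x+s\,\rho_i(x)\,q_i \ \text{ on each } B_i,\qquad \tau_s:=\Id \ \text{ elsewhere.}
\end{equation}
Once~$|q_i|\sup|\nabla\rho_i|<1$, the first formula is the identity plus a smooth contraction, hence a diffeomorphism of~$\R^d$. It fixes every point outside~$\supp\rho_i$, so it preserves~$B_i$. Therefore~$\tau_1\in\Diff$, with~$\tau_1(p_i)=q_i$, and~$\tau_1\to\Id$ as~$g\to f$.

It follows that~$h:=g\circ\tau_1$ lies in~$\V$ for~$g$ close enough to~$f$. Moreover~$h=f$ on~$\partial M$, and~$p_i$ is a critical point of~$h$ with value~$g(q_i)=f(p_i)$. Proposition~\ref{prop:moser} provides~$\phi\in\Diff$ with~$g\circ\tau_1\circ\phi=f$, whence~$g\in\Orb(f)$.
\end{proof}

\section{Partitioning the fiber into open orbits}
\label{sec:fiber}

For a function~$h$ on a space~$N$ we write~$N_h^x:=h^{-1}((-\infty,x])$. Homology has coefficients in an arbitrary fixed field. Given~$f\in\Morse$, the spaces~$\Hm_k(M_f^x)$, $x\in\R$, and the maps induced by inclusions form a persistence module. Its isomorphism class is the \emph{barcode}~$\PH_k(f)$, usually encoded as a multi-set of intervals~\citep{CB}. We set~$\PH(f):=[\PH_0(f),\dots,\PH_d(f)]$. If~$D=\PH(f)$, then~$\Comp$ stands for the path component of~$f$ in~$\PH^{-1}(D)\subseteq\Morse$.

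The only result of Morse theory that we need is the following.

\begin{proposition}[{\citealp[Theorems~3.1 and~3.2, Remark~3.3]{Milnor}}]
\label{prop:milnor}
Let~$h$ be a smooth function with non-degenerate critical points on a manifold~$N$ without boundary. Let~$c\in\R$ be such that~$h^{-1}([c-\eps,c+\eps])$ is compact for some~$\eps>0$. Then for all small enough~$\eps>0$, the set~$N_h^{c+\eps}$ deformation retracts onto~$N_h^{c-\eps}$ with disjoint cells attached, one $k$-cell for each critical point of index~$k$ in~$h^{-1}(c)$.
\end{proposition}

\begin{theorem}
\label{thm:main}
For every~$f\in\Morse$, with barcode~$D=\PH(f)$, we have~$\Comp=\Orb(f)$. Moreover this set is open and closed in~$\PH^{-1}(D)$.
\end{theorem}

\begin{proof}
Let~$E$ be the finite set made of the critical values of~$f$ and of the~$a_j$. We first show that~$\PH^{-1}(D)\subseteq\MorseE$.

Let~$g\in\Morse$, let~$c$ be different from all the~$a_j$, and let~$\eps>0$ be so small that~$[c-\eps,c+\eps]$ contains no~$a_j$. The closed set~$\partial M\cap M_g^{c+\eps}$ lies in the open set~$\{g<c-\eps\}$, so it can be excised from the pair~$(M_g^{c+\eps},M_g^{c-\eps})$. Proposition~\ref{prop:milnor}, applied to~$N=M\setminus\partial M$, then shows that for all small~$\eps$ the dimension of~$\Hm_k(M_g^{c+\eps},M_g^{c-\eps})$ is the number of critical points of index~$k$ in~$g^{-1}(c)$. By the long exact sequence of the pair,~$c$ is a regular value of~$g$ if and only if the maps
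\[\Hm_k(M_g^{c-\eps})\longrightarrow\Hm_k(M_g^{c+\eps}),\qquad 0\leq k\leq d,\]
are bijective for all small~$\eps$. This condition depends only on~$\PH(g)$. Any~$c\notin E$ is a regular value of~$f$, hence of every~$g\in\PH^{-1}(D)$. So~$\PH^{-1}(D)\subseteq\MorseE$.

A diffeomorphism~$\phi\in\Diff$ maps~$M_{g\circ\phi}^x$ homeomorphically onto~$M_g^x$ for all~$x$, so~$\PH(g\circ\phi)=\PH(g)$. The fiber~$\PH^{-1}(D)$ is therefore partitioned into orbits. Each orbit is open in the fiber by Proposition~\ref{prop:open}, and so it is also closed, its complement being a union of orbits. Each orbit is path connected, as a continuous image of~$\Diff$. Hence the orbits are exactly the path components of the fiber.
\end{proof}

\begin{remark}
The set~$\V$ is~$C^2$-open, and the proof of Proposition~\ref{prop:open} only requires~$g$ to be~$C^2$-close to~$f$. So Theorem~\ref{thm:main} remains true when~$\Morse$ carries the~$C^r$ topology, for any~$r\geq2$.
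\end{remark}

\section{Bundle structure over the fiber}
\label{sec:bundle}

The proof of the theorem is complete. We record one more consequence of the construction, which recovers~\citet[Proposition~4.1]{LB}. Let~$\Stab:=\{\sigma\in\Diff\mid f\circ\sigma=f\}$ be the stabiliser of~$f$.

\begin{proposition}
\label{prop:bundle}
Let~$f\in\Morse$ and~$D=\PH(f)$. Then~$\psi\mapsto f\circ\psi$ is a locally trivial principal $\Stab$-bundle~$\Diff\to\Comp$.
\end{proposition}

\begin{proof}
The map is onto by Theorem~\ref{thm:main}. Take~$E$ as in the proof of that theorem, and return to the proof of Proposition~\ref{prop:open}. The point~$q_i$ depends continuously on~$g$, being the fixed point of a~$\frac12$-contraction that does. By the formulas~\eqref{eq:tau} and~\eqref{eq:X}, so do~$\tau_1$, $h$ and~$(X_t)$, in the~$C^\infty$ topology. So does~$\phi$, by continuous dependence of flows on vector fields. Hence~$s(g):=(\tau_1\circ\phi)^{-1}$ is continuous on an open neighborhood~$\U$ of~$f$ in~$\Comp$, and~$f\circ s(g)=g$.

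The map~$(g,\sigma)\mapsto\sigma\circ s(g)$ is then an $\Stab$-equivariant homeomorphism from~$\U\times\Stab$ onto the pre-image of~$\U$, with inverse~$\psi\mapsto\big(f\circ\psi,\ \psi\circ s(f\circ\psi)^{-1}\big)$. Around any other point~$f\circ\chi$ of the orbit, the same argument applies to the section~$g\mapsto s(g\circ\chi^{-1})\circ\chi$.
\end{proof}

\end{document}
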